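\documentclass[a4paper,12pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{cite}
\usepackage{hyperref}

\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{prob}{Problem}
\newtheorem{remark}{Remark}

\begin{document}

\begin{center}
{\large\bf Recovering Sturm-Liouville operators on graphs with unobserved cycles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\bf Abstract.} We study the recovery of a Sturm-Liouville potential on a compact metric graph with cycles from the Weyl matrix on a set $B$ of vertices. The cycles need not pass through $B$, no magnetic fluxes are used, and no symmetry of the potential is assumed. The main requirement is combinatorial: $B$ is a positive semidefinite zero forcing set. Under two nondegeneracy conditions on the graph, we prove that every non-resonant potential is uniquely determined in $L_2$ by the Weyl matrix, and also by $|B|+2$ spectra. Any potential becomes non-resonant after the addition of almost any edgewise constant function. In particular, a generic potential on a tube of arbitrary length is determined by measurements at one end. The proof uses a completeness argument for a subsequence of eigenvalues to split the Weyl matrix into the Weyl matrices of parts of the graph.

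\vspace{1cm}

{\large \bf 1. Introduction}

\bigskip

This paper deals with inverse spectral problems for Sturm-Liouville operators on metric graphs with cycles. Such operators describe waves in thin networks, for instance in molecules and carbon nanotubes. We refer to the books \cite{BK13, Kur24} for the general theory and to the survey \cite{Yur16} for inverse problems.

For trees, the uniqueness question is settled: the potential is determined by the Weyl matrix (the Dirichlet-to-Neumann map) at the leaves, and one leaf may be omitted \cite{Bel04, BW05, Yur05, AK08}. For graphs with cycles the corresponding statement is false, and the known positive results rely on additional information of one of the following three kinds.

The first kind is access to every cycle. Yurko \cite{Yur10} treats arbitrary compact graphs, but his data include spectra of problems in which the cycles are cut open, so the number of spectra grows with the number of cycles. Kurasov \cite[Chapter~21]{Kur24} recovers a generic operator, together with the graph, from the Weyl matrix on a set of vertices that dismantles the graph into trees. Avdonin and Edward \cite{AE25} study a graph with one cycle and use an observation on the cycle. The second kind is the dependence of the Weyl matrix on magnetic fluxes through the cycles. It is used in the magnetic boundary control method \cite{Kur24, Kur23}, which sometimes works with a single contact vertex. The third kind is symmetry. On domains of the square and hexagonal lattices, the potential is determined by the Weyl matrix on the whole boundary, provided that it is even about the midpoint of each edge \cite{WYB23, ABE24}.

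It has remained open, as far as we know, whether a potential of general form on a graph with many cycles can be determined from a few vertices without any such information. The obstacle is easy to describe. After several edges have been removed, one arrives at a sum of Weyl matrices of different parts of the graph. All of these parts are unknown, and they are attached to the same vertices.

We overcome this obstacle by an idea of Bondarenko \cite{Bond17}, who studied problems of Hochstadt-Lieberman type \cite{HL78} on trees. She cuts a tree into a known and an unknown part and selects, by their asymptotics, a subsequence of the eigenvalues of the whole tree. A completeness theorem shows that this subsequence determines the characteristic functions of the unknown part. That theorem is proved by constructing an entire function with too many zeros for its growth. We show that this scheme can work when {\it none} of the parts is known. Most of the eigenvalues can be attributed to their parts by asymptotics alone, and the exponential decay of the off-diagonal entries of the Weyl matrix compensates for the remaining ones.

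Our goal is a uniqueness theorem for the Weyl matrix on a {\it forcing set} $B$. Such a set can be disjoint from all the cycles, and its size can stay bounded while the number of cycles tends to infinity. We impose two nondegeneracy conditions on the graph. They allow rationally independent lengths and, for a large class of graphs, equal lengths. We prove that every potential satisfying explicit non-resonance conditions is determined among {\it all} real $L_2$-potentials by the Weyl matrix (Theorem~\ref{thm:uniq}), and also by $|B|+2$ spectra (Theorem~\ref{thm:spectra}). This covers generic potentials in the sense of both measure and category (Theorem~\ref{thm:generic}). For example, five spectra suffice for a triangular tube of any length. Some potentials have to be excluded (Example~\ref{ex:res}). The metric graph is supposed to be known, and we do not claim that the forcing condition is necessary.

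Several other ingredients are borrowed. The removal of an edge in Lemma~\ref{lem:peel} is the leaf peeling of \cite{Yur05, AK08}. The distribution of poles and residues among subgraphs appears in \cite[Chapter~21]{Kur24}, where two subtrees share at most one vertex, so that each off-diagonal entry belongs to a single subtree from the start. Lemma~\ref{lem:gap} is a gap theorem of a classical type \cite{Lev40}. Zero forcing and its positive semidefinite version come from matrix theory \cite{AIM08, Bar10}. Zero forcing has been applied to inverse problems on discrete graphs in \cite{BM09, MW26}.

Section~2 collects the properties of Weyl matrices and eigenvalues. In Section~3, we state the inverse problem, solve the auxiliary problem of splitting the Weyl matrix, and prove the uniqueness theorems under abstract assumptions. These assumptions are verified in Section~4. Section~5 presents examples.

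\bigskip

{\large \bf 2. Weyl matrices and other preliminaries}

\bigskip

Let $G$ be a compact connected metric graph with the vertex set $V$ and the edge set $E$. Multiple edges are allowed, loops are not. An edge $e$ is identified with $[0, l_e]$, and $\delta := \min_e l_e$. A {\it potential} is a real function $q = [q_e]_{e \in E} \in L_2(G)$. We consider the equations
\begin{equation} \label{eq}
   -y_e'' + q_e(x) y_e = \la y_e, \quad x \in (0, l_e),
\end{equation}
and put $\la = \rho^2$, $\om_e := \frac12 \int_0^{l_e} q_e(x)\, dx$. Solutions are always supposed to be continuous at the vertices. Objects related to a second potential $\tilde q$ on the same metric graph are marked with a tilde.

Let $H$ be a subgraph formed by some edges of $G$. The {\it flux} of a function $y$ on $H$ at a vertex $v$ is $F_v(y) := -\sum \partial_e y(v)$. Here the sum is taken over the edges of $H$ incident to $v$, and $\partial_e$ is the derivative in the direction from $v$ into $e$. Let $W \subset V$ meet every component of $H$. Denote by $L(H, W)$ the self-adjoint boundary value problem for \eqref{eq} on $H$ with the conditions
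$$
   y(v) = 0, \quad v \in W, \qquad F_v(y) = 0, \quad v \notin W,
$$
at the vertices of $H$. Let $\la_1 \le \la_2 \le \dots$ be its eigenvalues, $\vp_j$ real orthonormal eigenfunctions, and $\mathbf F_j := [F_v(\vp_j)]_{v \in W}$. The Dirichlet conditions at all the vertices define a subspace of finite codimension in the form domain. Hence, if $|H|$ is the total length of $H$,
\begin{equation} \label{count}
   \# \{ j \colon \la_j \le r^2 \} = |H| r / \pi + O(1), \quad r \to \infty.
\end{equation}

For $\la$ outside the spectrum and $f \in \mathbb C^W$, let $y_f(\la)$ be the solution of \eqref{eq} on $H$ that equals $f$ on $W \cap H$ and has zero flux at the other vertices. The {\it Weyl matrix} $M = M(H, W)$ is defined by $M(\la) f = [F_v(y_f(\la))]_{v \in W}$. The rows and the columns of the vertices lying outside $H$ are zero.

Let $C_e(x, \la)$ and $S_e(x, \la)$ solve \eqref{eq} with $C_e = S_e' = 1$, $C_e' = S_e = 0$ at $x = 0$. Denote by $c_e$, $s_e$, $d_e$ the values of $C_e$, $S_e$, $S_e'$ at $x = l_e$. The Weyl matrix of the edge $e$ with respect to its two ends is
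\begin{equation} \label{Me}
   M_e = \frac{1}{s_e} \begin{bmatrix} c_e & -1 \\ -1 & d_e \end{bmatrix},
\end{equation}
and $M(H, W)$ is the Schur complement obtained from $\sum_{e \subset H} M_e$ by eliminating the vertices outside $W$. For $q_e = 0$ we have $M_e = -i \rho N(z_e)$, where
$$
   z_e := e^{i \rho l_e}, \qquad N(z) := \frac{1}{1 - z^2} \begin{bmatrix} 1 + z^2 & -2z \\ -2z & 1 + z^2 \end{bmatrix}.
$$
Let $\Phi(z)$ be the same Schur complement of $\sum_{e \subset H} N(z_e)$, regarded as a function of the independent variables $z = [z_e]$. It is holomorphic near $z = 0$, and $\Phi(0)$ is the diagonal matrix of the vertex degrees in $H$.

\begin{lem} \label{lem:M}
For $\la$ and $\la_0$ outside the spectrum,
\begin{equation} \label{series}
   M(\la) - M(\la_0) = \sum_{j = 1}^{\infty} \mathbf F_j \mathbf F_j^T \left( \frac{1}{\la - \la_j} - \frac{1}{\la_0 - \la_j} \right).
\end{equation}
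In particular, the residues of $M$ are positive semidefinite, and $\| M(\la) \| \le C (1 + |\la|)^2 / |\im \la|$. Furthermore, there is $h > 0$ such that, as $|\rho| \to \infty$ with $\im \rho \ge h$,
\begin{gather} \label{asM}
   M(\rho^2) = -i \rho \Phi(z) - \sum_{e \subset H} \om_e z_e \frac{\partial \Phi}{\partial z_e}(z) + o(1), \\ \label{decay}
   M_{uv}(\rho^2) = O\left( |\rho| e^{-\delta \im \rho} \right), \quad u \ne v.
\end{gather}
\end{lem}

\begin{proof}
Green's formula gives
\begin{equation} \label{green}
   (\la - \la_j) \int_H y_f(\la) \vp_j = f^T \mathbf F_j, \qquad
   g^T (M(\la) - M(\la_0)) f = (\la_0 - \la) \int_H y_f(\la) y_g(\la_0).
\end{equation}
By Parseval's identity, we get \eqref{series} and $\sum |\mathbf F_j|^2 / (1 + \la_j^2) < \infty$. The bound for $\| M \|$ follows from \eqref{series} with $\la_0 = i$.

For $\im \rho \ge 1$, we use the standard formulas (see \cite[Section~1.1]{FY01})
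$$
   \rho s_e = \sin \left( \rho l_e - \frac{\om_e}{\rho} \right) + o\left( \frac{e^{l_e \im \rho}}{|\rho|} \right), \qquad
   c_e, \, d_e = \cos \left( \rho l_e - \frac{\om_e}{\rho} \right) + o\left( \frac{e^{l_e \im \rho}}{|\rho|} \right).
$$
They yield $M_e / (-i \rho) = N(z_e e^{-i \om_e / \rho}) + o(1/\rho)$. If $h$ and $|\rho|$ are large, the matrix $\sum M_e / (-i \rho)$ is close to the diagonal matrix of the degrees. The Schur complement is holomorphic near this matrix and homogeneous of degree one, so Taylor's formula gives \eqref{asM}. The off-diagonal entries of $\sum M_e / \rho$ are $O(e^{-\delta \im \rho})$ by \eqref{Me}, and the eliminated block has a bounded inverse. This gives \eqref{decay}.
\end{proof}

By \eqref{asM}, $M(\la) - \tilde M(\la) \to 0$ as $\la \to -\infty$. Therefore \eqref{series} shows that {\it $M = \tilde M$ whenever these two matrices have the same poles and residues}.

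\begin{lem} \label{lem:eig}
The sequence $\la_j - \tilde \la_j$ is bounded. If $\om_e = \tilde \om_e$ for all $e \subset H$, it tends to zero.
\end{lem}

\begin{proof}
Put $p = \tilde q - q$, and let $\la_j(t)$ be the eigenvalues for $q + t p$, $0 \le t \le 1$. By analytic perturbation theory \cite[Chapter~VII]{Kato}, $\la_j(t)$ is continuous and piecewise analytic, and $\la_j'(t) = \int_H p \vp^2$ for some real normalized eigenfunction $\vp$. Moreover, $\rho = \sqrt{\la_j(t)} \to \infty$ as $j \to \infty$, uniformly in $t$. On each edge we have $\vp = a (\cos (\rho x + \theta) + O(1/\rho))$, and the normalization implies $a = O(1)$. By the Riemann-Lebesgue lemma, $\int_e p \vp^2 = a^2 (\tilde \om_e - \om_e) + o(1)$ uniformly in $t$. It remains to sum over $e$ and to integrate in $t$.
\end{proof}

The next lemma takes the place of the completeness theorem \cite[Theorem~3]{Bond17}.

\begin{lem} \label{lem:gap}
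Let $g = M_{uv} - \tilde M_{uv}$, $u \ne v$, and let $n(r)$ be the number of poles of $g(\rho^2)$ in $0 < |\rho| \le r$. If $\liminf\limits_{r \to \infty} n(r)/r = 0$, then $g \equiv 0$.
\end{lem}

\begin{proof}
Let $\rho = r e^{i \theta}$ with large $r$. We apply \eqref{decay} for $|\im \rho| \ge h$ and the bound for $\| M \|$ for $|\im \rho| < h$. In both cases,
$$
   |g(\rho^2)| \le C r^2 e^{-\delta r |\sin \theta|} / |\sin 2 \theta|.
$$
So the mean value of $\log |g(\rho^2)|$ over the circle does not exceed $-2 \delta r / \pi + O(\log r)$. If $g \not\equiv 0$, Jensen's formula gives
\begin{equation} \label{jensen}
   \int_0^r \frac{n(t)}{t} \, dt \ge \frac{2 \delta r}{\pi} - O(\log r).
\end{equation}
By \eqref{count}, $n(t) \le C t$ for all $t > 0$. For each $\eta \in (0, C)$ there are arbitrarily large $r$ with $n(r) \le \eta r$. For such $r$, the integral in \eqref{jensen} is at most
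$$
   \int_0^r \min (C t, \eta r) \, \frac{dt}{t} = \eta r \left( 1 + \log \frac{C}{\eta} \right).
$$
This contradicts \eqref{jensen} if $\eta$ is small.
\end{proof}

\bigskip

{\large \bf 3. Inverse problem}

\bigskip

Fix a nonempty set $B \subset V$, and write $M_W := M(G, W)$. In this section, we prove uniqueness for the following problem.

\begin{prob} \label{prob:main}
Given the metric graph $G$ and the matrix function $M_B$, find $q$.
\end{prob}

Let $B \subset W \subset V$. Remove the points of $W$ from the metric space $G$. The closures of the resulting components are called {\it $W$-pieces}. In particular, an edge with both ends in $W$ is a piece. The vertices of $P \cap W$ are the {\it contact vertices} of a piece $P$. By the eigenvalues, the eigenfunctions and the Weyl matrix $M_P$ of a piece we mean those of $L(P, W)$. The problem $L(G, W)$ is the direct sum of the problems on the pieces, and
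\begin{equation} \label{sum}
   M_W = \sum_P M_P.
\end{equation}

We say that $W$ {\it forces} a vertex $w \notin W$ if some $W$-piece $P$ has a contact vertex $u$ that is incident to exactly one edge $e$ of $P$, and $e$ joins $u$ to $w$. For simple graphs, this is the positive semidefinite color change rule of \cite{Bar10}. Let $M_B^0$ be the matrix $M_B$ for the zero potential. We impose the following assumptions on the graph.

\smallskip

($G_1$) $B$ is a {\it forcing set}: there is a chain $B = W_0 \subset W_1 \subset \dots \subset W_K = V$ in which $W_{k+1}$ is obtained from $W_k$ by adding one vertex forced by $W_k$.

($G_2$) For each $v \in V$, at most one component of $G \setminus \{ v \}$ is disjoint from $B$.

($G_3$) The derivatives $\partial M_B^0 / \partial l_e$, $e \in E$, are linearly independent over $\mathbb R$ as functions of $\la$.

\smallskip

Fix a chain from ($G_1$). Denote by $n_{k, \eps}(r)$ the number of pairs $\mu, \nu \le r^2$ of eigenvalues of two different $W_k$-pieces with $|\mu - \nu| < \eps$, counted with multiplicities. We call a potential {\it non-resonant} if the following holds for each $k = 0, \dots, K$.

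\smallskip

($A_1$) Different $W_k$-pieces have no common eigenvalues.

($A_2$) Each eigenfunction of a $W_k$-piece has nonzero flux at each contact vertex of this piece.

($A_3$) $\lim\limits_{\eps \to 0} \liminf\limits_{r \to \infty} n_{k, \eps}(r) / r = 0$.

\smallskip

Note that ($A_2$) makes the spectrum of each piece simple. These assumptions will be imposed on $q$ only, while $\tilde q$ is arbitrary. First, we find the mean values of the potential.

\begin{lem} \label{lem:mean}
If ($G_3$) holds and $M_B = \tilde M_B$, then $\om_e = \tilde \om_e$ for all $e \in E$.
\end{lem}

\begin{proof}
Since $M_B^0 = -i \rho \Phi(z)$, we have
$$
   \Psi(\rho) := \sum_{e} (\om_e - \tilde \om_e) z_e \frac{\partial \Phi}{\partial z_e} = \frac{1}{\rho^2} \sum_e (\om_e - \tilde \om_e) \frac{\partial M_B^0}{\partial l_e}.
$$
On the line $\im \rho = h$, the function $\Psi$ is the sum of a uniformly convergent series of exponentials, so it is almost periodic. By \eqref{asM}, it tends to zero along this line. Hence $\Psi \equiv 0$, and ($G_3$) applies.
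\end{proof}

The main step is the following auxiliary problem.

\begin{prob} \label{prob:aux}
Given the sum \eqref{sum} for $W = W_k$ and the numbers $\om_e$, find the summands $M_P$.
\end{prob}

\begin{thm} \label{thm:split}
Let ($G_1$) and ($G_2$) hold, let $q$ be non-resonant, and let $\om_e = \tilde \om_e$ for all $e \in E$. If $M_{W_k} = \tilde M_{W_k}$, then $M_P = \tilde M_P$ for every $W_k$-piece $P$.
\end{thm}

\begin{proof}
{\it Step 1.} Suppose that $P$ has two different contact vertices $u$ and $v$. By \eqref{sum},
$$
   g := (M_P - \tilde M_P)_{uv} = \sum_{Q \ne P} (\tilde M_Q - M_Q)_{uv}.
$$
Thus a pole $\mu$ of $g$ equals $\la_i(P)$ or $\tilde \la_i(P)$ for some $i$. It also equals $\la_j(Q)$ or $\tilde \la_j(Q)$ for some $j$ and some $Q \ne P$. Fix $\eps \in (0, 1)$. By Lemma~\ref{lem:eig}, for all but finitely many poles, both $\la_i(P)$ and $\la_j(Q)$ differ from $\mu$ by less than $\eps / 2$. Each such pair comes from at most two poles. Therefore $g$ has at most $2 n_{k, \eps}(r + 1) + C_{\eps}$ poles in $(-\infty, r^2]$. By ($A_3$) and Lemma~\ref{lem:gap}, $g \equiv 0$.

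\smallskip

{\it Step 2.} For the same piece, let $\mu = \la_j(P)$, and let $\mathbf F$ be the flux vector of its normalized eigenfunction. By ($A_1$) and ($A_2$), the residues of $M_P$ and of $M_{W_k}$ at $\mu$ both equal $\mathbf F \mathbf F^T$, and the $(u, v)$ entry of this matrix is nonzero. The residues of the matrices $\tilde M_Q$ at $\mu$ are positive semidefinite, and their sum over all the pieces is the rank one matrix $\mathbf F \mathbf F^T$. Hence the residue of $\tilde M_P$ is $\theta \mathbf F \mathbf F^T$ with $0 \le \theta \le 1$. Step~1 gives $\theta = 1$. So each $\la_j(P)$ is a pole of $\tilde M_P$ with the same residue as for $M_P$.

By \eqref{count}, there are infinitely many $j$ with $\la_{j+1}(P) - \la_j(P) > 2$. If such a $j$ is large, Lemma~\ref{lem:eig} shows that exactly $j$ of the numbers $\tilde \la_i(P)$ are less than $\la_j(P) + 1$. The $j$ distinct numbers $\la_1(P), \dots, \la_j(P)$ are among them. Thus $\tilde M_P$ has no other poles, and $M_P = \tilde M_P$.

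\smallskip

{\it Step 3.} If $P$ has a single contact vertex $v$, then $P \setminus \{ v \}$ is a component of $G \setminus \{ v \}$ disjoint from $B$. By ($G_2$), there is at most one such piece for each $v$. Its Weyl matrix has only the $(v, v)$ entry, which is now found from \eqref{sum} by subtraction.
\end{proof}

\begin{remark}
Step~1 is where the argument of \cite{Bond17} enters. Write $(M_P)_{uv} = \Delta_1 / \Delta$, where $\Delta$ is the characteristic function of $P$. Each eigenvalue that can be attributed to $P$ by asymptotics gives, together with its residue, two linear relations for the pair $(\Delta, \Delta_1)$. They produce a double zero of $\Delta_1 \tilde \Delta - \tilde \Delta_1 \Delta$. By \eqref{decay}, this entire function has smaller exponential type than $\Delta \tilde \Delta$, so a subsequence of the eigenvalues already makes it vanish.
\end{remark}

Once a piece has been separated, one of its edges can be removed as in the case of trees.

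\begin{lem} \label{lem:peel}
Let $W$ force $w$ by means of a piece $P$, a vertex $u$ and an edge $e$. Put $X := M(P, W \cup \{ w \})$. If $M_P = \tilde M_P$, then $X = \tilde X$.
\end{lem}

\begin{proof}
Orient $e$ from $u$ to $w$. The only nonzero entries in the row $u$ of $X$ are $X_{uu} = c_e / s_e$ and $X_{uw} = -1/s_e$. Eliminating $w$, we obtain, for $v, v' \in W \setminus \{ u \}$,
\begin{equation} \label{peel}
   (M_P)_{uu} = \frac{c_e}{s_e} - \frac{1}{s_e^2 X_{ww}}, \quad
   (M_P)_{uv} = \frac{X_{wv}}{s_e X_{ww}}, \quad
   (M_P)_{vv'} = X_{vv'} - \frac{X_{vw} X_{wv'}}{X_{ww}}.
\end{equation}
The first relation implies
$$
   c_e \tilde s_e - \tilde c_e s_e = \frac{\tilde s_e}{s_e X_{ww}} - \frac{s_e}{\tilde s_e \tilde X_{ww}}.
$$
The left-hand side is an even entire function of $\rho$ of exponential type, and it tends to zero along the real axis. By \eqref{asM}, the right-hand side tends to zero along the imaginary axis. The Phragm\'en-Lindel\"of and Liouville theorems give $c_e / s_e \equiv \tilde c_e / \tilde s_e$. By the Borg-Marchenko theorem, the Weyl function $c_e / s_e$ determines the potential on the interval (see \cite{FY01}), so $q_e = \tilde q_e$. Now \eqref{peel} determines $X_{ww}$, $X_{wv}$ and $X_{vv'}$ in turn.
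\end{proof}

\begin{thm} \label{thm:uniq}
Let ($G_1$)--($G_3$) hold, and let $q$ be non-resonant. If $\tilde q$ is any potential with $\tilde M_B = M_B$, then $\tilde q = q$ in $L_2(G)$.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:mean}, $\om_e = \tilde \om_e$ for all $e$. Suppose that $M_{W_k} = \tilde M_{W_k}$ for some $k < K$, and let $P$ be the piece used to force the next vertex $w$. Theorem~\ref{thm:split} and Lemma~\ref{lem:peel} give $M_P = \tilde M_P$ and $X = \tilde X$. The other pieces do not contain $w$. Hence $M_{W_{k+1}} = M_{W_k} - M_P + X$, where the first two matrices on the right are extended by zeros, and so $M_{W_{k+1}} = \tilde M_{W_{k+1}}$. By induction, $M_V = \tilde M_V$. The $V$-pieces are the edges, so one more application of Theorem~\ref{thm:split} yields $M_e = \tilde M_e$ for all $e$. The Borg-Marchenko theorem completes the proof.
\end{proof}

Now we replace the Weyl matrix by spectra. Put $L := L(G, B)$. For a nonzero $f \in \mathbb R^B$, let $L^f$ be the self-adjoint problem for \eqref{eq} on $G$ with zero flux outside $B$ and the conditions
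$$
   y|_B \in \mathbb C f, \qquad \sum_{v \in B} f_v F_v(y) = 0.
$$
If $f$ is the coordinate vector of $v \in B$, we write $L_v$ for $L^f$. This problem differs from $L$ only in that the Dirichlet condition at $v$ is replaced by $F_v(y) = 0$.

\begin{thm} \label{thm:spectra}
Let ($G_1$)--($G_3$) hold, and let $q$ be non-resonant. Then for every $f \in \mathbb R^B$ outside a countable union of hyperplanes, which depends on $q$, the $|B| + 2$ spectra of $L$, $L^f$ and $L_v$, $v \in B$, counted with multiplicities, determine $q$ among all potentials.
\end{thm}

\begin{proof}
Let $\tilde q$ have the same spectra. The common spectrum of $L$ and $\tilde L$ is simple by ($A_1$) and ($A_2$). For any real $f \ne 0$, the function $m_f := f^T M_B f$ has only real simple zeros and poles, by Lemma~\ref{lem:M} and \eqref{green}.

We claim that the order of $m_f$ at a point $\mu$ equals the multiplicity of $\mu$ for $L^f$ minus its multiplicity for $L$. This is clear if $\mu$ is not an eigenvalue of $L$, so let $\mu = \la_j$. If $f^T \mathbf F_j \ne 0$, then $m_f$ has a pole. In this case Green's formula shows that no solution equals $f$ on $B$, and $\vp_j$ violates the flux condition, so $\mu$ is not an eigenvalue of $L^f$. If $f^T \mathbf F_j = 0$, then $y_f(\la)$ is analytic at $\mu$ by \eqref{green}. The eigenspace of $L^f$ is then spanned by $\vp_j$ and $y_f(\mu)$ when $m_f(\mu) = 0$, and by $\vp_j$ otherwise. The claim is proved, and it holds for $\tilde q$ as well.

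Thus, if the spectra of $L^f$ and $\tilde L^f$ coincide, then $m_f / \tilde m_f$ has neither zeros nor poles. It is a quotient of entire functions of order at most $1/2$, so it is constant, and the constant is $1$ by \eqref{asM}. We apply this to the coordinate vectors and to the given $f$, and compare the residues:
$$
   F_v(\vp_j)^2 = F_v(\tilde \vp_j)^2, \quad v \in B, \qquad (f^T \mathbf F_j)^2 = (f^T \tilde{\mathbf F}_j)^2.
$$
Hence $\tilde{\mathbf F}_j = J \mathbf F_j$ for a diagonal matrix $J$ with entries $\pm 1$, and $f$ is orthogonal to one of the vectors $\mathbf F_j \pm J \mathbf F_j$. Choose $f$ not orthogonal to any nonzero vector of this form, for any $j$ and $J$. Then $\tilde{\mathbf F}_j = \pm \mathbf F_j$ for all $j$. So $M_B = \tilde M_B$, and Theorem~\ref{thm:uniq} applies.
\end{proof}

\bigskip

{\large \bf 4. Sufficient conditions}

\bigskip

In this section, we verify the assumptions of Section~3, first for the graph and then for the potential.

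Call $B$ a {\it zero forcing set} if there is a chain as in ($G_1$) such that, at each step, $e$ is the only edge of $G$ joining $u$ to $V \setminus W_k$ (cf.\ \cite{AIM08}). Such a set satisfies ($G_2$). Indeed, suppose that two components of $G \setminus \{ v \}$ miss $B$. The first vertex added in their union must be forced from $u = v$, but at that step $v$ has a neighbor outside $W_k$ in each of them.

\begin{lem} \label{lem:G3}
Suppose that no vertex outside $B$ has degree $2$. Then ($G_3$) holds in each of the following cases:

(i) the lengths $l_e$ are linearly independent over $\mathbb Q$;

(ii) $B$ is a zero forcing set, and no edge has the same length as another walk between its ends.

The condition on the lengths in (ii) holds for every simple graph with equal edge lengths.
\end{lem}

\begin{proof}
Let $\mathcal D M_B^0 = 0$, where $\mathcal D = \sum \alpha_e \, \partial / \partial l_e$. The operator $\mathcal D$ multiplies a monomial $\prod z_e^{n_e} = \exp (i \rho \sum n_e l_e)$ by $i \rho \sum n_e \alpha_e$. We have to show that all $\alpha_e$ vanish.

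(i) Different monomials have different exponents, so $\sum \alpha_e z_e \, \partial \Phi / \partial z_e = 0$ identically in the independent variables $z_e$. Suppose that $\alpha \ne 0$. Among the edges with $\alpha_e \ne 0$, take one that is closest to $B$ in the number of edges. There is a path $v_0, \dots, v_m$ with distinct vertices and with edges $e_1, \dots, e_m = e$ such that $v_0 \in B$, $v_1, \dots, v_{m-1} \notin B$, and $\alpha_{e_j} = 0$ for $j < m$. Set the variables of all the other edges equal to zero. Then $\Phi$ does not depend on $z_e$.

If $v_m \in B$, then $m = 1$ and $\Phi_{v_0 v_1} = -2 z_e / (1 - z_e^2)$, a contradiction. Otherwise we eliminate $v_m, \dots, v_1$ in turn and obtain $\Phi_{v_0 v_0} = g_0$, where
$$
   g_m = \deg v_m - 1, \quad g_{j-1} = k_j + \psi(z_{e_j}, g_j), \quad \psi(z, g) := \frac{g + 1 + (g - 1) z^2}{g + 1 - (g - 1) z^2}.
$$
Here $k_j \ge 0$ is the number of edges at $v_{j-1}$ outside the path. For small $z > 0$, the function $\psi(z, g)$ is positive and strictly increasing in $g \ge 0$. Since $g_m \ne 1$, the function $\psi(z, g_m)$ is not constant in $z$. Hence $g_0$ depends on $z_e$, again a contradiction.

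(ii) Suppose that $\mathcal D M^0_{W_k} = 0$. Expand the Schur complement $\Phi$ for $W_k$ in the Neumann series. Each monomial in the entry $\Phi_{v v'}$, $v \ne v'$, is the product of the variables along a walk from $v$ to $v'$. If an edge $e'$ joins $v$ and $v'$, the only term with the exponent $l_{e'}$ is therefore $-2 z_{e'}$. So $\alpha_{e'} = 0$ for all the edges with both ends in $W_k$.

If $k < K$, subtract the Weyl matrices of these edges. The Weyl matrix of the remaining subgraph is annihilated by $\mathcal D$. It satisfies \eqref{peel} in place of $M_P$, because the forcing edge $e$ is the only remaining edge at $u$. Its $(u, u)$ entry equals
$$
   -i \rho \left( 1 + 2 \left( 1 - \frac{2}{\deg w} \right) z_e^2 + \dots \right),
$$
where the omitted terms have exponents greater than $2 l_e$. Since $\deg w \ne 2$, we get $\alpha_e = 0$. Relations \eqref{peel} express $X$ rationally through functions annihilated by $\mathcal D$, so $\mathcal D M^0_{W_{k+1}} = 0$. By induction we reach $W_K = V$, and then $\alpha = 0$.
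\end{proof}

For $\gamma \in \mathbb R^E$, denote by $q + \gamma$ the potential $[q_e + \gamma_e]_{e \in E}$.

\begin{lem} \label{lem:ae}
Let ($G_1$) hold. For every potential $q$, the potential $q + \gamma$ is non-resonant for almost all $\gamma \in \mathbb R^E$.
\end{lem}

\begin{proof}
The exceptional sets below are Borel sets, so Fubini's theorem applies to them.

Fix $k$ and an arbitrary potential, and add a constant $t_P \in [0, 1]$ to it on each $W_k$-piece $P$. This shifts the spectrum of $P$ by $t_P$. Hence ($A_1$) fails only on a countable union of hyperplanes in the cube of the parameters $t$. Let $\eps < 1$. A pair of eigenvalues can contribute to $n_{k, \eps}(r)$ only if, before the shift, they do not exceed $r^2$ and differ by less than $2$. By \eqref{count}, there are $O(r)$ such pairs. Each of them contributes on a set of $t$ of measure at most $2 \eps$. Fatou's lemma gives
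$$
   \int \liminf_{r \to \infty} \frac{n_{k, \eps}(r)}{r} \, dt \le C \eps.
$$
The integrand is monotone in $\eps$, so ($A_3$) holds for almost all $t$. Since the initial potential was arbitrary, $q + \gamma$ satisfies ($A_1$) and ($A_3$) for almost all $\gamma$.

We prove ($A_2$) by downward induction on $k$. For $k = K$ the pieces are edges, and ($A_2$) always holds. Suppose that it holds for $k + 1$ and almost all $\gamma$. We only need to consider the $W_k$-piece $P$ that contains the new vertex $w$, forced from $u$ along $e$. If $P = e$, there is nothing to prove. Otherwise, let $H$ consist of the edges of $P$ other than $e$. It is a union of $W_{k+1}$-pieces. Each of them contains $w$, because $P \setminus W_k$ is connected. By ($A_1$) and the induction hypothesis, for almost all values of $\gamma$ on $H$ every eigenfunction of $L(H, W_{k+1})$ is supported on one piece and has nonzero flux at all its contact vertices. Fix such values, and let only $\gamma_e$ vary.

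Let $\vp$ be an eigenfunction of $P$ with an eigenvalue $\mu$. If $F_u(\vp) = 0$, then $\vp \equiv 0$ on $e$. So $\vp$ is an eigenfunction of $L(H, W_{k+1})$ with zero flux at $w$, which is impossible. Thus $F_u(\vp) \ne 0$. Consequently, the eigenvalues of $P$ are simple, and $d \mu / d \gamma_e = \int_e \vp^2 > 0$ for normalized $\vp$.

Let $v \ne u$ be another contact vertex of $P$. The function $M(H, W_{k+1})_{vw}$ has poles, so it is not identically zero. Its zeros and the eigenvalues of $L(H, W_{k+1})$ form a countable set $Z$, which does not depend on $\gamma_e$. Suppose that $\mu \notin Z$. Then $\vp(w) \ne 0$, since otherwise $\vp$ would vanish on $H$, and then on $e$ by the flux condition at $w$. Therefore
$$
   F_v(\vp) = M(H, W_{k+1})_{vw}(\mu) \, \vp(w) \ne 0.
$$
Each eigenvalue of $P$ is strictly increasing in $\gamma_e$, so it lies in $Z$ for only countably many $\gamma_e$. This completes the induction.
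\end{proof}

\begin{thm} \label{thm:generic}
Let ($G_1$)--($G_3$) hold. For every potential $q$ and almost all $\gamma \in \mathbb R^E$, the potential $q + \gamma$ is determined among all potentials by its Weyl matrix on $B$, and by the $|B| + 2$ spectra of Theorem~\ref{thm:spectra}. The potentials that are determined by $M_B$ form a dense $G_{\delta}$ subset of the real space $L_2(G)$.
\end{thm}

\begin{proof}
The first assertion and the density follow from Lemma~\ref{lem:ae} and Theorems~\ref{thm:uniq} and~\ref{thm:spectra}. Let $\{ \chi_j \}$ be an orthonormal basis of $L_2(G)$. The potentials that are not determined by $M_B$ form the union over $m, j \in \mathbb N$ of the sets
$$
   \mathcal N_{m, j} := \{ q \colon \text{there is } \tilde q \text{ with } \tilde M_B = M_B, \ \| \tilde q \| \le m, \ |(q - \tilde q, \chi_j)| \ge 1/m \}.
$$
Let $q_n \in \mathcal N_{m, j}$ and $q_n \to q$. A subsequence of the corresponding $\tilde q_n$ converges weakly to some $\tilde q$. For fixed $\la$, the numbers $c_e$, $s_e$, $d_e$ are weakly sequentially continuous in the potential, by the Volterra equations for $C_e$, $S_e$ and the Arzel\`a-Ascoli theorem. Hence so is $M_B(\la)$ for nonreal $\la$. Passing to the limit, we get $q \in \mathcal N_{m, j}$. Thus the sets $\mathcal N_{m, j}$ are closed.
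\end{proof}

For rationally independent lengths, the density condition can be omitted, so that only the exact coincidences in ($A_1$) and ($A_2$) have to be excluded.

\begin{lem}
If the lengths $l_e$ are linearly independent over $\mathbb Q$, then every potential satisfies ($A_3$).
\end{lem}

\begin{proof}
Let $P \ne Q$ be $W_k$-pieces and $\eta \in (0, 1/2)$. For the zero potential, let $p_{\eta}(r)$ be the number of pairs of eigenvalues $\rho^2$ of $P$ and $\rho'^2$ of $Q$ with $0 < \rho, \rho' \le r$ and $|\rho - \rho'| \le \eta$. By the first assertion of Lemma~\ref{lem:eig}, it suffices to show that $\limsup p_{\eta}(r) / r \le C \eta$ with $C$ independent of $\eta$.

Write the solutions as $a_e \cos \rho x + b_e \sin \rho x$, and put $l = [l_e]$. The eigenvalue equation for $P$ takes the form $T_P(\rho l) = 0$, where $T_P$ is a nonzero trigonometric polynomial on the torus $(\mathbb R / 2 \pi \mathbb Z)^E$ depending only on the variables of $P$. For each $\theta$, the exponential sum $t \mapsto T_P(\theta + t l)$ is nonzero, because its frequencies are distinct. By Hurwitz's theorem and compactness, the number of its zeros in $[-1, 2]$ is bounded uniformly in $\theta$. Consider the closed set
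$$
   U_P := \{ \theta \colon T_P(\theta + t l) = 0 \text{ for some } t \in [-2 \eta, 2 \eta] \}.
$$
Averaging its indicator over the shifts by $t l$, $0 \le t \le 1$, we see that its measure is $O(\eta)$. The pieces $P$ and $Q$ have no common edges, so $U_P \cap U_Q$ has measure $O(\eta^2)$.

For each pair counted by $p_{\eta}(r)$, we have $t l \in U_P \cap U_Q$ for all $t \in [\rho - \eta, \rho + \eta]$. These intervals have bounded overlap by \eqref{count}. Weyl's equidistribution theorem now gives $\eta \, p_{\eta}(r) \le C \eta^2 r + o(r)$.
\end{proof}

\bigskip

{\large \bf 5. Examples}

\bigskip

The first two examples contain arbitrarily many cycles that do not meet $B$. The last two show that neither ($G_3$) nor the restriction on the potential can be dropped.

\begin{example}
Take the vertices $(i, k)$, $1 \le i \le b$, $0 \le k \le n$. Join $(i, k)$ to $(i, k+1)$, and add an arbitrary simple graph inside each layer $k = \mathrm{const}$. Let $B$ be the layer $k = 0$. Suppose that the resulting graph is connected and has no vertices of degree $2$ outside $B$. This class contains ladders and armchair nanotubes (terminated by pendant edges at the far end), as well as cylinders made of the square lattice.

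The layers force one another in turn, so $B$ is a zero forcing set. By Lemma~\ref{lem:G3}, assumptions ($G_1$)--($G_3$) hold both for equal and for rationally independent lengths. Thus a generic potential on the whole graph is determined by the $b \times b$ Weyl matrix at one end, for any $n$. If every layer is a triangle, three vertices, or five spectra, are enough. In comparison, any set that meets all the cycles of this graph has at least $n + 1$ vertices.
\end{example}

\begin{example}
Let $G$ be the Cartesian product of a triangle and a tree with at least one edge, that is, a branching tube. Let the lengths be rationally independent, and let $B$ be the vertex set of one triangle. Suppose that the vertices of the triangle over a vertex $t$ of the tree belong to $W$. This triangle separates the branches at $t$, and each of its vertices has exactly one edge into each branch. So it forces all the neighboring triangles, and ($G_1$) holds. The graph has no cut vertices and all its degrees are at least $3$, so ($G_2$) and ($G_3$) hold too. Hence five spectra determine a generic potential, whatever the number of branches.
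\end{example}

\begin{example}
Let $G$ be a ring of two arcs $e_1$, $e_2$ with a pendant edge at each of their two common vertices. Let $B$ consist of the two leaves. This is a zero forcing set. As in the proof of Lemma~\ref{lem:G3}(ii), the relation $\mathcal D M_B^0 = 0$ implies that $\alpha_e = 0$ on the pendant edges and that
$$
   \mathcal D \left( \frac{z_{e_1}}{1 - z_{e_1}^2} + \frac{z_{e_2}}{1 - z_{e_2}^2} \right) = 0.
$$
If $l_{e_1} < l_{e_2}$, the lowest term gives $\alpha_{e_1} = 0$, and then $\alpha_{e_2} = 0$. So for arcs of different lengths, a generic potential is determined from the two leaves, with no observation on the ring. If the lengths are equal, one can interchange the potentials on the arcs without changing $M_B$. In this case ($G_3$) fails, and so does generic uniqueness.
\end{example}

\begin{example} \label{ex:res}
Let $G$ be a triangle with unit edges and $B = V$. Then ($G_1$)--($G_3$) hold. Orient the edges cyclically and put the same potential $p(x) \not\equiv p(1 - x)$ on each of them. By \eqref{Me}, the diagonal entries of $M_B$ equal $(c_e + d_e)/s_e$, and the other entries equal $-1/s_e$. Replacing $p(x)$ by $p(1 - x)$ preserves $s_e$ and interchanges $c_e$ and $d_e$. Hence two different potentials have the same Weyl matrix, and Theorem~\ref{thm:uniq} does not extend to all potentials. Here assumption ($A_1$) is violated.
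\end{example}

\end{document}
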